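\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Natural Transformations and the Uniqueness of Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echterhoff, Kaliszewski, Quigg and Raeburn proved that Green's induction
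bimodules form a natural transformation between crossed-product functors. We
determine all such transformations. For a locally compact group $G$ and
arbitrary $G$-$C^*$-algebras $C$ and $D$, the natural transformations from
$(-\otimes C)\times G$ to $(-\otimes D)\times G$ correspond bijectively to the
isomorphism classes of equivariant $C$--$D$ bimodules, and there is a
corresponding classification for reduced and exotic crossed products. It
follows that every natural induction process from a closed subgroup $H$ is
Green's, twisted by a unique unitary representation of $H$, and that the
natural equivalence in the Imprimitivity Theorem is unique up to the
characters and the normalizer of $H$. No coherence or separability hypotheses
are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a closed subgroup of a locally compact group $G$. For every
$C^*$-algebra $A$ with an action of $G$, Green \cite{Gre} constructed a Hilbert
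bimodule $X_H^G(A)$ which induces representations from $A\times H$ to
$A\times G$. Echterhoff, Kaliszewski, Quigg and Raeburn \cite{EKQR} explained
how these bimodules fit together as $A$ varies. They worked in a category $\C$
whose morphisms are isomorphism classes of right-Hilbert bimodules, and showed
that the diagram
\begin{equation}\label{square}
\begin{CD}
A\times G @>{T(A)}>> A\times H\\
@V{X\times G}VV @VV{X\times H}V\\
B\times G @>{T(B)}>> B\times H
\end{CD}
\end{equation}
commutes for $T=X_H^G$ and every equivariant bimodule ${}_AX_B$. So induction
is a natural transformation. Their main theorem also says that it becomes a
natural equivalence when $A\times G$ is replaced by
$(A\otimes C_0(G/H))\times G$.

This theorem has since been extended to reduced crossed products, induced
algebras and coactions \cite{Memoir,KQ}, and to the symmetric imprimitivity
theorem \cite{HKRW}. Imprimitivity and functoriality for exotic crossed
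products are developed in \cite{BE,BEW,BEW2}. The naturality theorems in this
literature start from a given family of bimodules and verify that it is
natural. As far as we know, the problem of finding \emph{all} natural families
has not been solved in any of these settings.

We solve it here. Green's bimodules are not the only solution of
\eqref{square}: given a unitary representation $V$ of $H$, we can send a
covariant representation $(\pi,U)$ to
\begin{equation}\label{twist}
\Ind_H^G(1\otimes\pi,V\otimes U),
\end{equation}
and this process is also implemented by a natural family of bimodules. We prove
that there are no others, and that the family determines $V$. Thus Green's
bimodules are characterized by naturality together with their effect on a
single one-dimensional representation. We also prove that the natural
equivalences from $(-\otimes C_0(G/H))\times G$ to $-\times H$ are permuted
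simply transitively by $\Hom(H,\mathbb T)\rtimes(N_G(H)/H)$, and that, up to
equivariant Morita equivalence, no algebra other than $C_0(G/H)$ can play this
role. All of this follows from one theorem: for any two $G$-algebras $C$ and
$D$,
\[
\operatorname{Nat}\bigl((-\otimes_{\max}C)\times G,\
(-\otimes_{\max}D)\times G\bigr)\;\cong\;\Hom_{\A(G)}(C,D),
\]
where $\A(G)$ is the equivariant version of $\C$. The theorem also covers
minimal tensor products, reduced crossed products, and the correspondence
crossed products of \cite{BEW}.

The difficulty is that \eqref{square} only asserts the existence of an
isomorphism. The isomorphisms for different $X$ need not be related to one
another or to intertwining operators, whereas theorems of Eilenberg--Watts type
\cite{Rie,DR} take such compatibility as part of their data. Nor is it enough
to know what $T(A)$ does to equivalence classes of representations, since a
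bimodule is not determined by this information: think of a line bundle. Our
problem is closer in spirit to the characterizations of inner automorphisms by
Schupp \cite{Sch} and Bergman \cite{Ber}. Like Bergman, we test naturality on
an algebra to which a new element has been adjoined. He assumes coherence,
however, and we use the new element to produce it.

\medskip

In Section~\ref{functors} we introduce crossed-product functors with
coefficients, and associate a natural transformation to each equivariant
bimodule between coefficient algebras. Section~\ref{rigid} contains the main
new idea. We replace an algebra by a mapping cylinder containing a
distinguished self-adjoint element, and show that a bimodule isomorphism which
respects this element is essentially unique at the end of the cylinder. In
Section~\ref{class} we combine this with Takai duality to prove the
classification, Theorem~\ref{main}. We return to Green's bimodules in
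Section~\ref{green}.

\section{Crossed-Product Functors with Coefficients}
\label{functors}

Throughout, $G$ is an arbitrary locally compact group, and a \emph{$G$-algebra}
is a $C^*$-algebra with a strongly continuous action of $G$. We use the
categories of \cite{EKQR}. A right-Hilbert $A$--$B$ bimodule is a full Hilbert
$B$-module on which $A$ acts nondegenerately by adjointable operators. The
isomorphism classes of these bimodules are the morphisms of $\C$, and they are
composed by the balanced tensor product. The objects of $\A(G)$ are the
$G$-algebras, and its morphisms are the equivariant isomorphism classes of
\emph{$G$-bimodules}, that is, of right-Hilbert bimodules with compatible
actions of $G$. In both categories the invertible morphisms are given by the
imprimitivity bimodules \cite[Propositions~2.6 and~3.3]{EKQR}. We use the same
symbol for a bimodule and its class.

A \emph{map} $f\colon A\to M(B)$ will mean a nondegenerate equivariant
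homomorphism. We extend it to $M(A)$ without comment, and view it as the
morphism ${}_AB_B$. The unital map $\CC\to M(A)$ is always denoted by $\iota$,
and $M(A)^G$ is the algebra of $G$-fixed multipliers.

For $G$-algebras $(A,\alpha)$ and $(D,\delta)$, put
\[
F_D(A)=(A\otimes_{\max}D)\times_{\alpha\otimes\delta}G.
\]
We write $i_A$, $i_D$ and $i_G$ for the canonical homomorphisms into the
multipliers of $F_D(A)$ or of any of its quotients. A nondegenerate action of
$F_D(A)$ on a Hilbert module amounts to commuting nondegenerate actions of $A$
and $D$, together with a strongly continuous unitary action of $G$ for which
both are covariant. In particular, if $(X,\gamma)$ is a $G$-bimodule from $A$
to $B$ and $F_D(B)$ acts nondegenerately on a Hilbert module $Y$, then $F_D(A)$
acts on $X\otimes_BY$ by
\begin{equation}\label{tensor}
\begin{gathered}
a\cdot(x\otimes y)=a\cdot x\otimes y,\qquad
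d\cdot(x\otimes y)=x\otimes d\cdot y,\\
s\cdot(x\otimes y)=\gamma_s(x)\otimes s\cdot y.
\end{gathered}
\end{equation}
We let $G$ act on $C_0(G)$ by left translation.

\begin{defn}
A \emph{crossed-product functor with coefficients in $D$} assigns to each
$G$-algebra $A$ a quotient $F(A)$ of $F_D(A)$, in such a way that
\begin{itemize}
\item[(F1)] for every $G$-bimodule ${}_AX_B$, the action of $F_D(A)$ on
$F(X):=X\otimes_BF(B)$ factors through $F(A)$; and
\item[(F2)] $F(C_0(G))=F_D(C_0(G))$.
\end{itemize}
\end{defn}

If $F(B)$ acts nondegenerately on $Y$, there is a canonical isomorphism
\begin{equation}\label{absorb}
F(X)\otimes_{F(B)}Y\cong X\otimes_BY,
\end{equation}
and it follows that $F$ is a functor from $\A(G)$ to $\C$. For a map
$f\colon A\to M(B)$, the morphism $F(f)$ is given by a nondegenerate
homomorphism $F(A)\to M(F(B))$, which we also call $F(f)$. It carries $i_A$,
$i_D$ and $i_G$ to $i_B\circ f$, $i_D$ and $i_G$.

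\begin{ex}
The functor $F_D$ is itself an example, and $F_D(X)$ is the usual crossed
product $(X\otimes_{\max}D)\times G$. More generally, let $\times_\mu$ be a
\emph{correspondence crossed product} in the sense of \cite{BEW}: a family of
completions of the algebras $C_c(G,A)$, lying between the full and reduced
ones, which satisfies (F1) for $D=\CC$. The reduced crossed product is one.
Then $A\mapsto(A\otimes D)\times_\mu G$ is a crossed-product functor with
coefficients in $D$, for either the maximal or the minimal tensor product.
Indeed, (F1) follows by applying $\times_\mu$ to $X\otimes D$, and (F2) holds
because $C_0(G)$ is nuclear and $G$ acts properly on itself.
\end{ex}

Now let $(C,\epsilon)$ be another $G$-algebra, let $(E,\eta)$ be a $G$-bimodule
from $C$ to $D$, and let $F$ have coefficients in $D$. Exchanging the roles of
the two algebras in \eqref{tensor}, we see that
\[
T_E(A):=E\otimes_DF(A)
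\]
is a right-Hilbert $F_C(A)$--$F(A)$ bimodule with
\begin{gather*}
a\cdot(e\otimes z)=e\otimes i_A(a)z,\qquad
c\cdot(e\otimes z)=c\cdot e\otimes z,\\
s\cdot(e\otimes z)=\eta_s(e)\otimes i_G(s)z.
\end{gather*}

\begin{prop}\label{exist}
$T_E$ is a natural transformation from $F_C$ to $F$.
\end{prop}

\begin{proof}
For a $G$-bimodule ${}_AX_B$, the two composites in the naturality square are
$X\otimes_B(E\otimes_DF(B))$ and $E\otimes_D(X\otimes_BF(B))$. Since $i_B(B)$
and $i_D(D)$ commute, the flip $x\otimes e\otimes z\mapsto e\otimes x\otimes z$
preserves inner products. It has dense range and intertwines the actions of
$A$, $C$ and $G$.
\end{proof}

We shall recover $E$ by evaluating at $C_0(G)$. Put $\widehat D=F_D(C_0(G))$.
The right translations $\rt_s(g)(t)=g(ts)$ are equivariant automorphisms of
$C_0(G)$, so $s\mapsto F_D(\rt_s)$ makes $\widehat D$ into a $G$-algebra. With
the action $s\mapsto1\otimes F_D(\rt_s)$, the module
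\[
\widehat E:=T_E(C_0(G))=E\otimes_D\widehat D
\]
is a $G$-bimodule from $\widehat C$ to $\widehat D$. Let $\lambda$ and $\rho$
be the left and right regular representations of $G$. We give
$\K=\K(L^2(G))$ the action $\Ad\lambda$, and let $j\colon C_0(G)\to M(\K)$ be
the map given by multiplication operators. Note that $\rho_s\in M(\K)^G$ and
$\Ad\rho_s\circ j=j\circ\rt_s$. Part (i) of the next lemma is a form of Takai
duality.

\begin{lem}\label{takai}
\textup{(i)} The assignment $E\mapsto\widehat E$ is a bijection of
$\Hom_{\A(G)}(C,D)$ onto $\Hom_{\A(G)}(\widehat C,\widehat D)$.

\textup{(ii)} The homomorphism $F(j)\colon\widehat D\to M(F(\K))$ is injective.
\end{lem}

\begin{proof}
Let $\widehat D$ act on the Hilbert $D$-module $Y_D=L^2(G,D)$ by
\begin{gather*}
(g\cdot\xi)(t)=g(t)\xi(t),\qquad (d\cdot\xi)(t)=\delta_t^{-1}(d)\xi(t),\\
(s\cdot\xi)(t)=\xi(s^{-1}t).
\end{gather*}
By Green's theorem for the trivial subgroup, this identifies $\widehat D$ with
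$\K(Y_D)=\K\otimes D$. The action $\rho\otimes\delta$ on $Y_D$ commutes with
the above actions of $D$ and $G$, and implements right translation on $C_0(G)$.
So $(Y_D,\rho\otimes\delta)$ is an isomorphism from $\widehat D$ to $D$ in
$\A(G)$. The formula $e\otimes\xi\mapsto(t\mapsto\eta_t^{-1}(e)\cdot\xi(t))$
gives the middle isomorphism in
\[
\widehat E\otimes_{\widehat D}Y_D\cong E\otimes_DY_D\cong L^2(G,E)
\cong Y_C\otimes_CE.
\]
It carries the actions of $g$, $c$ and $s$ to multiplication by $g(t)$,
multiplication by $\epsilon_t^{-1}(c)$, and left translation, and it carries
$1\otimes(\rho\otimes\delta)$ to $\rho\otimes\eta$. Thus
$\widehat E=Y_D^{-1}\circ E\circ Y_C$ in $\A(G)$, which proves (i).

The kernel of $F(j)$ has the form $\K\otimes I$ for an ideal $I$ of $D$. If
$d\in I$, then $F(j)$ annihilates the multiplier $1\otimes d$, which is the
image of the multiplier $t\mapsto\delta_t(d)$ of $C_0(G,D)$. Now
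$(L^2(G),\lambda)$ is a $G$-bimodule from $\K$ to $\CC$, so $F(\K)$ acts on
$L^2(G,F(\CC))$. There our multiplier acts as multiplication by
$t\mapsto i_D(\delta_t(d))$. Hence $i_D(d)=0$ in $M(F(\CC))$. Applying
$F(\iota)$ gives $i_D(d)=0$ in $M(\widehat D)$, and the formula for the action
on $Y_D$ shows that $d=0$.
\end{proof}

\section{Rigid Models}
\label{rigid}

In this section $F$ has coefficients in $D$, and $T$ is an arbitrary natural
transformation from $F_C$ to $F$. Put $P=F(\CC)$, and fix a bimodule $Z$
representing $T(\CC)$. For each $G$-algebra $A$, let
\[
Z_A=Z\otimes_PF(A),
\]
where $P$ acts on $F(A)$ through $F(\iota)$. Both $C$ and $G$ act on the first
factor, and we write $U_A$ for the group of unitaries in $\L(Z_A)$ which
commute with these actions. We identify $Z_\CC$ with $Z$.

For $m\in M(A)^G$, the multiplier $i_A(m)$ commutes with $F(\iota)(P)$. It
therefore acts on the second factor of $Z_A$, giving an operator which we
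denote by $1\otimes m$. A map $f\colon A\to M(B)$ gives a canonical
identification $Z_A\otimes_{F(A)}F(B)=Z_B$, and hence a unital homomorphism
\[
f_*\colon\L(Z_A)\to\L(Z_B),\qquad f_*(w)=w\otimes1.
\]
We have $(f'\circ f)_*=f'_*\circ f_*$, $f_*(U_A)\subset U_B$, and
$f_*(1\otimes m)=1\otimes f(m)$. Moreover, $\iota_*(n)$ commutes with
$1\otimes m$ for every $n\in\L(Z)$.

\begin{defn}
A \emph{model} for $A$ is a nondegenerate homomorphism $\phi\colon A\to\L(Z_A)$
which, together with the given actions of $C$ and $G$, makes $Z_A$ into a
bimodule representing $T(A)$.
\end{defn}

\begin{lem}\label{models}
Every $G$-algebra $A$ has a model, and if $\phi$ is one, then so is
$\Ad w\circ\phi$ for $w\in U_A$. If $f\colon A\to M(B)$ is a map and $\phi$,
$\psi$ are models for $A$, $B$, then
\begin{equation}\label{weak}
\psi\circ f=\Ad w\circ f_*\circ\phi\quad\text{for some }w\in U_B.
\end{equation}
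In particular, given $\phi$, we can choose $\psi$ so that
$\psi\circ f=f_*\circ\phi$.
\end{lem}

\begin{proof}
Naturality for $f$ says that $T(B)$, with $A$ acting through $f$, is isomorphic
to $T(A)\otimes_{F(A)}F(B)$ by a unitary which intertwines the actions of $A$,
$C$ and $G$. For $f=\iota$ this produces a model, and in general it is
\eqref{weak}. The other assertions are immediate.
\end{proof}

Our task is to control the unitary in \eqref{weak}. For commutative algebras
with trivial action there is no choice of model at all.

\begin{lem}\label{comm}
If $R$ is unital and commutative, and $G$ acts trivially on $R$, then the only
model for $R$ is $r\mapsto1\otimes r$.
\end{lem}

\begin{proof}
The algebra $F(R)$ is the closed span of the products $i_R(r)F(\iota)(y)$ of
commuting elements, so it is a quotient of $R\otimes P$. For a character $\chi$
of $R$, the composite of this quotient map with $F(\chi)$ is
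$\chi\otimes\mathrm{id}$. Hence the homomorphisms $F(\chi)$ separate the points
of $F(R)$, and so the $\chi_*$ separate the points of $\L(Z_R)$. The only model
for $\CC$ is the scalar action. So for any model $\phi$ for $R$, \eqref{weak}
gives $\chi_*(\phi(r))=\chi(r)1=\chi_*(1\otimes r)$.
\end{proof}

A \emph{pointed algebra} is a unital $G$-algebra $R$ with a distinguished
$G$-invariant character $\chi$. A map between pointed algebras is
\emph{pointed} if it respects these characters. The \emph{cylinder} of $R$ is
the $G$-algebra
\[
R^\sharp=\bigl\{x\in C([0,1],M_2(R)):
x(0)=\diag(r,\chi(r)1)\text{ for some }r\in R\bigr\}.
\]
It has a surjective map $p\colon R^\sharp\to R$ given by $p(x)=x(0)_{11}$, and
it contains the $G$-fixed self-adjoint element
\[
h(t)=tq,\qquad\text{where }
q=\tfrac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
A pointed map $f\colon R_1\to R$ induces a map
$f^\sharp\colon R_1^\sharp\to R^\sharp$, acting entrywise, which satisfies
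$f^\sharp(h)=h$ and $p\circ f^\sharp=f\circ p$.

The next lemma is the key to the paper. For $t>0$, commuting with $h(t)$ is the
same as commuting with $q$, and this constraint survives at $t=0$ even though
$h$ does not.

\begin{lem}\label{key}
If $w\in\L(Z_{R^\sharp})$ commutes with $1\otimes h$, then
$p_*(w)=\iota_*(n)$, where $n=\chi_*p_*(w)\in\L(Z)$.
\end{lem}

\begin{proof}
For $t\in[0,1]$, let $x\in R^\sharp$ act on the Hilbert $R$-module $R^2$ as the
matrix $x(t)$. This gives a $G$-bimodule from $R^\sharp$ to $R$, and so (F1)
gives a nondegenerate homomorphism $\Theta_t\colon F(R^\sharp)\to\L(F(R)^2)$.
It carries $i_{R^\sharp}(x)$ to the matrix $(i_R(x(t)_{kl}))_{k,l}$, while $D$
and $G$ act diagonally. Therefore $t\mapsto\Theta_t(y)$ is norm-continuous for
each $y\in F(R^\sharp)$, and the resulting action of $P$ on $F(R)^2$ does not
depend on $t$. In particular,
\[
Z_{R^\sharp}\otimes_{\Theta_t}F(R)^2\cong Z\otimes_PF(R)^2=Z_R\oplus Z_R.
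\]
Let $J_t(\xi,z)$ be the image of $\xi\otimes z$ under this isomorphism, and let
$w_t\in M_2(\L(Z_R))$ correspond to $w\otimes1$, so that
$w_tJ_t(\xi,z)=J_t(w\xi,z)$.

For $\zeta\in Z$ we have $J_t(\zeta\otimes y,z)=\zeta\otimes\Theta_t(y)z$.
Since $\|J_t(\xi,z)\|\le\|\xi\|\,\|z\|$, it follows that $t\mapsto J_t(\xi,z)$
is continuous for all $\xi$ and $z$. Hence
\begin{multline*}
\|(w_t-w_0)J_0(\xi,z)\|\le\|w\|\,\|J_0(\xi,z)-J_t(\xi,z)\|\\
+\|J_t(w\xi,z)-J_0(w\xi,z)\|\longrightarrow0
\end{multline*}
as $t\to0$. The vectors $J_0(\xi,z)$ span a dense subspace and
$\|w_t\|\le\|w\|$, so $w_t\to w_0$ strongly.

Now $(1\otimes h)_t$ is the scalar matrix $tq$. Thus $w_t$ commutes with $q$
for $t>0$, and therefore so does $w_0$. On the other hand,
$\Theta_0=F(p)\oplus F(\iota\circ\chi\circ p)$, so
\[
w_0=\diag\bigl(p_*(w),\ \iota_*\chi_*p_*(w)\bigr).
\]
A diagonal matrix commutes with $q$ only if its two entries are equal.
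\end{proof}

\begin{defn}
A model $\phi$ for a pointed algebra $R$ is \emph{rigid} if there is a model
$\phi^\sharp$ for $R^\sharp$ such that $\phi^\sharp(h)=1\otimes h$ and
$\phi\circ p=p_*\circ\phi^\sharp$.
\end{defn}

\begin{prop}\label{rigidprop}
Let $R$ be a pointed algebra.
\begin{itemize}
\item[(i)] $R$ has a rigid model. If $\phi$ is one, then so is
$\Ad\iota_*(n)\circ\phi$ for every $n\in U_\CC$.
\item[(ii)] If $f\colon R_1\to R$ is a pointed map and $\phi_1$, $\phi$ are
rigid models for $R_1$, $R$, then
$\phi\circ f=\Ad\iota_*(n)\circ f_*\circ\phi_1$ for some $n\in U_\CC$.
\item[(iii)] Every rigid model satisfies $\phi(r)=1\otimes r$ for all
$r\in R^G$.
\end{itemize}
\end{prop}

\begin{proof}
Lemmas~\ref{models} and~\ref{comm}, applied to the inclusion of $C^*(1,h)$ in
$R^\sharp$, give a model $\phi^\sharp$ with $\phi^\sharp(h)=1\otimes h$.
Applying Lemma~\ref{models} to $p$ then gives a rigid model $\phi$. Conjugating
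$\phi^\sharp$ by $\iota_*(n)$ does not change its value at $h$, and
$p_*\iota_*(n)=\iota_*(n)$. This proves (i).

For (ii), use \eqref{weak} to choose $w\in U_{R^\sharp}$ with
\[
\phi^\sharp\circ f^\sharp=\Ad w\circ f^\sharp_*\circ\phi_1^\sharp.
\]
Evaluating at $h$ shows that $w$ commutes with $1\otimes h$. So by
Lemma~\ref{key}, $p_*(w)=\iota_*(n)$ for some $n\in U_\CC$. Applying $p_*$ to
the displayed equation gives
\[
\phi\circ f\circ p=\Ad\iota_*(n)\circ f_*\circ\phi_1\circ p,
\]
and (ii) follows because $p$ is surjective.

For (iii) we may assume that $r=r^*$. Apply (ii) to the inclusion of
$R_1=C^*(1,r)$, pointed by the restriction of $\chi$. By Lemma~\ref{comm} we
get $\phi(r)=\Ad\iota_*(n)(1\otimes r)=1\otimes r$.
\end{proof}

We now remove the base points. Let $S$ be $C_0(G)$ with a new unit adjoined,
pointed by the character which vanishes on $C_0(G)$, and let
$k\colon S\to M(C_0(G))$ be the canonical map. Fix a rigid model $\phi_S$ for
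$S$, and let $\phi_0$ be the model for $C_0(G)$ with
$\phi_0\circ k=k_*\circ\phi_S$.

\begin{prop}\label{normal}
For every map $j\colon C_0(G)\to M(B)$ there is a model $\psi$ for $B$ such
that
\[
\psi\circ j=j_*\circ\phi_0\quad\text{and}\quad
\psi(m)=1\otimes m\ \text{ for all }m\in M(B)^G.
\]
\end{prop}

\begin{proof}
Let $R_0$ be the $C^*$-subalgebra of $M(B)$ generated by $j(C_0(G))$ and
$M(B)^G$. It is $G$-invariant, and the action on it is strongly continuous.
Point $R=R_0\oplus\CC$ by the second coordinate, and let $k'\colon R\to M(B)$
be the first coordinate. Then
\[
f(g+z1)=(j(g)+z1,\,z)
\]
defines a pointed map $f\colon S\to R$ with $k'\circ f=j\circ k$. By
Proposition~\ref{rigidprop}(i) and (ii), there is a rigid model $\phi$ for $R$
with $\phi\circ f=f_*\circ\phi_S$. Choose a model $\psi$ for $B$ with
$\psi\circ k'=k'_*\circ\phi$. For $g\in C_0(G)$ we have
\[
\psi(j(g))=k'_*f_*\phi_S(g)=j_*k_*\phi_S(g)=j_*\phi_0(g).
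\]
For $m\in M(B)^G$, Proposition~\ref{rigidprop}(iii) gives
$\psi(m)=k'_*(1\otimes(m,0))=1\otimes m$.
\end{proof}

\section{The Classification of Natural Transformations}
\label{class}

\begin{thm}\label{main}
Let $G$ be a locally compact group, and let $F'$ and $F$ be crossed-product
functors with coefficients in $G$-algebras $C$ and $D$, respectively.
\begin{itemize}
\item[(i)] The assignment $E\mapsto T_E$ is a bijection of $\Hom_{\A(G)}(C,D)$
onto the natural transformations from $F_C$ to $F$.
\item[(ii)] The natural transformations from $F'$ to $F$ are exactly those
$T_E$ for which the action of $F_C(A)$ on $T_E(A)$ factors through $F'(A)$ for
every $A$.
\item[(iii)] Such a $T_E$ is a natural equivalence from $F'$ to $F$ if and only
if $E$ is an imprimitivity bimodule and $F'(A)$ acts faithfully on $T_E(A)$ for
every $A$.
\end{itemize}
\end{thm}

Before giving the proof, we note that cancelling the middle algebra in the
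tensor product gives
\begin{equation}\label{compose}
T_{E'}\circ T_E=T_{E\otimes_DE'}
\end{equation}
whenever the left-hand side is defined, and that the identity bimodule
${}_CC_C$ gives the identity transformation. So part (i) says in particular
that $C\mapsto F_C$ embeds $\A(G)$ fully and faithfully in the category of
functors from $\A(G)$ to $\C$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be a natural transformation from $F_C$ to $F$, and keep the notation of
Section~\ref{rigid}. By (F2), the model $\phi_0$ makes
$Z_0:=Z_{C_0(G)}=Z\otimes_P\widehat D$ into a right-Hilbert
$\widehat C$--$\widehat D$ bimodule. Since $F(\rt_s)$ fixes $F(\iota)(P)$
pointwise, the formula $\sigma_s=1\otimes F(\rt_s)$ defines an action of $G$ on
$Z_0$. It is strongly continuous, is compatible with the action on
$\widehat D$, and commutes with the given left actions of $C$ and $G$.

Let $A$ be a $G$-algebra, and give $B=A\otimes\K$ the action
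$\alpha\otimes\Ad\lambda$. We view $j(g)$ and $\rho_s$ as multipliers of $B$.
For $a\in A$, let $\pi(a)\in M(B)$ be the operator of multiplication by
$t\mapsto\alpha_t(a)$ on $L^2(G,A)$. Both $\pi(a)$ and $\rho_s$ are $G$-fixed.
The products $\pi(a)j(g)$ span a dense subspace of $C_0(G,A)$, so
\begin{equation}\label{generate}
B=\overline{\operatorname{span}}\ \pi(A)\,j(C_0(G))\,\rho(C_c(G)).
\end{equation}
Checking on $C_0(G)$, $D$ and $G$ separately, we find that $i_B(\pi(a))$
commutes with the range of $F(j)$, and that
$\Ad i_B(\rho_s)\circ F(j)=F(j)\circ F(\rt_s)$. Let $\psi$ be the model for $B$
from Proposition~\ref{normal}. On $Z_B=Z_0\otimes_{\widehat D}F(B)$ it is then
given by
\begin{equation}\label{three}
\begin{aligned}
\psi(j(g))(\xi\otimes z)&=\phi_0(g)\xi\otimes z,\\
\psi(\pi(a))(\xi\otimes z)&=\xi\otimes i_B(\pi(a))z,\\
\psi(\rho_s)(\xi\otimes z)&=\sigma_s(\xi)\otimes i_B(\rho_s)z.
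\end{aligned}
\end{equation}

\begin{lem}\label{equivariant}
$(Z_0,\sigma)$ is a $G$-bimodule from $\widehat C$ to $\widehat D$.
\end{lem}

\begin{proof}
It remains to show that $\sigma_s\phi_0(g)=\phi_0(\rt_s(g))\sigma_s$. Take
$A=\CC$, and apply $\psi$ to the identity $\rho_sj(g)=j(\rt_s(g))\rho_s$. By
\eqref{three},
\[
\bigl(\sigma_s\phi_0(g)\xi-\phi_0(\rt_s(g))\sigma_s\xi\bigr)\otimes z=0
\]
for all $\xi\in Z_0$ and $z\in F(\K)$. Since $F(j)$ is injective by
Lemma~\ref{takai}(ii), the first factor is zero.
\end{proof}

\noindent\emph{Back to the proof of Theorem~\ref{main}.}
By Lemmas~\ref{equivariant} and~\ref{takai}(i), there are a $G$-bimodule $E$
from $C$ to $D$ and an equivariant bimodule isomorphism
$W\colon Z_0\to\widehat E$. Neither depends on $A$. For $B=A\otimes\K$, consider
the unitary
\[
W\otimes1\colon Z_B=Z_0\otimes_{\widehat D}F(B)\longrightarrow
\widehat E\otimes_{\widehat D}F(B)=T_E(B).
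\]
It intertwines the actions of $C$ and $G$. The commutation relations which gave
\eqref{three} show that $j(g)$, $\pi(a)$ and $\rho_s$ act on $T_E(B)$ by the
same three formulas, with $\phi_0$ and $\sigma$ replaced by the actions of
$C_0(G)$ and $G$ on the $G$-bimodule $\widehat E$. So $W\otimes1$ intertwines
these operators too, and by \eqref{generate} it intertwines the actions of $B$.
Thus $T(B)=T_E(B)$ in $\C$. But $(L^2(G,A),\lambda\otimes\alpha)$ is an
isomorphism from $B$ to $A$ in $\A(G)$, and both $T$ and $T_E$ are natural, so
$T(A)=T_E(A)$. We have proved that $T=T_E$.

Next suppose that $T_E=T_{E'}=T$. We take $Z=T_E(\CC)$ and put
$Z'=T_{E'}(\CC)$, so that $Z_A=T_E(A)$ and $Z'_A=T_{E'}(A)$ canonically. Let
$\phi_A$ and $\phi'_A$ be the given left actions of $A$ on these modules. They
satisfy
\[
\phi_B\circ f=f_*\circ\phi_A\quad\text{and}\quad\phi_A(m)=1\otimes m
\]
for every map $f$ and every $m\in M(A)^G$, and similarly for $\phi'$. Choose a
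bimodule isomorphism $v\colon Z'\to Z$. Then the $\phi_A$ and the
$\Ad(v\otimes1)\circ\phi'_A$ are two families of models for $T$ with both
displayed properties, so on $S$ they are rigid. By
Proposition~\ref{rigidprop}(ii) with $f=\mathrm{id}_S$, we can multiply $v$ by
an element of $U_\CC$ to arrange that
\[
\Ad(v\otimes1)\circ\phi'_S=\phi_S.
\]
Applying $k_*$ shows that $v\otimes1$ is a bimodule isomorphism of
$\widehat{E'}=Z'\otimes_P\widehat D$ onto $\widehat E=Z\otimes_P\widehat D$. It
commutes with $1\otimes F(\rt_s)$, so it is equivariant. Lemma~\ref{takai}(i)
now gives $E\cong E'$. Together with Proposition~\ref{exist}, this proves (i).

For (ii), suppose that each $T(A)$ is a right-Hilbert $F'(A)$--$F(A)$ bimodule.
By \eqref{absorb},
\[
F'(X)\otimes_{F'(B)}T(B)\cong X\otimes_BT(B)\cong F_C(X)\otimes_{F_C(B)}T(B).
\]
So $T$ is natural from $F'$ to $F$ if and only if it is natural from $F_C$ to
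$F$, and (ii) follows from (i).

For (iii), suppose that $T_E$ is a natural equivalence. Then each $T_E(A)$ is
an imprimitivity bimodule, so $F'(A)$ acts faithfully. By (ii) the inverse of
$T_E$ has the form $T_{E'}$, and \eqref{compose} and the injectivity in (i)
show that $E'$ is inverse to $E$ in $\A(G)$. Conversely, if $E$ is invertible,
then \eqref{compose} shows that $E\otimes_DF_D(A)$ is an $F_C(A)$--$F_D(A)$
imprimitivity bimodule. Passing to the quotient $T_E(A)$, we see that the image
of $F_C(A)$ in $\L(T_E(A))$ is $\K(T_E(A))$. So $T_E(A)$ is an imprimitivity
bimodule as soon as $F'(A)$ acts faithfully.
\end{proof}

\begin{rem}
The theorem is insensitive to the usual variations in the definition of $\C$.
We used fullness of $T(A)$ only to conclude that $E$ is full, so the same proof
works for the categories of \cite{Memoir}, where fullness is dropped
throughout. It also works if $G$ is second countable and all algebras and
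bimodules are required to be separable. The only nonseparable algebra which can
then arise is $R_0$ in Proposition~\ref{normal}, and there we may replace
$M(B)^G$ by $1$, $\pi(A)$ and $\rho(C^*(G))$. The formula
$\psi(\rho_s)=1\otimes\rho_s$ follows because $\rho(C^*(G))$ acts
nondegenerately.
\end{rem}

\section{Uniqueness in Green's Imprimitivity Theorem}
\label{green}

Let $H$ be a closed subgroup of $G$, and write $N=C_0(G/H)$, with $G$ acting by
left translation. We shall use the following form of \cite[Theorem~4.1]{EKQR}:
Green's $F_N(A)$--$(A\times H)$ imprimitivity bimodules $X_H^G(A)$ form a
natural equivalence from $F_N$ to $-\times H$.

Let $\times_\mu$ and $\times_\nu$ be correspondence crossed products for $G$
and $H$, respectively. Put
\[
X^\nu(A)=X_H^G(A)\otimes_{A\times H}(A\times_\nu H),
\]
and let $F^\nu(A)$ be the image of $F_N(A)$ in $\L(X^\nu(A))$. (Exotic crossed
products are transported through Green's bimodule in a similar way in
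\cite[\S6]{BEW2}.)

\begin{lem}\label{transport}
$F^\nu$ is a crossed-product functor with coefficients in $N$, and $X^\nu$ is a
natural equivalence from $F^\nu$ to $-\times_\nu H$.
\end{lem}

\begin{proof}
Each $X^\nu(A)$ is an $F^\nu(A)$--$(A\times_\nu H)$ imprimitivity bimodule. For
a $G$-bimodule ${}_AX_B$, tensoring the naturality isomorphism of \cite{EKQR}
with $B\times_\nu H$ gives
\[
(X\otimes_BF^\nu(B))\otimes_{F^\nu(B)}X^\nu(B)\cong
X^\nu(A)\otimes_{A\times_\nu H}(X\times_\nu H).
\]
The action of $F_N(A)$ on the right-hand side factors through $F^\nu(A)$, and
tensoring with an imprimitivity bimodule does not change the kernel of a left
action. This gives (F1), and the display is then the required naturality.
Finally, $H$ acts properly on $G$, so $C_0(G)\times_\nu H=C_0(G)\times H$,
which gives (F2).
\end{proof}

To apply Theorem~\ref{main} we need to know the morphisms into $N$. Let
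$(\theta,V)$ be a covariant representation of $(C,H,\epsilon)$ on a nonzero
Hilbert space $\H$. Let $E_{\theta,V}$ be the Hilbert $N$-module of continuous
functions $e\colon G\to\H$ such that $e(tr)=V_r^*e(t)$ for $r\in H$ and
$tH\mapsto\|e(t)\|$ vanishes at infinity. It is a $G$-bimodule from $C$ to $N$,
with
\[
(c\cdot e)(t)=\theta(\epsilon_t^{-1}(c))e(t)\quad\text{and}\quad
\eta_s(e)(t)=e(s^{-1}t).
\]
When $C=\CC$ we write $E_V$. The following standard fact is a module version of
the main result of \cite{Ech}.

\begin{lem}\label{fibre}
The assignment $(\theta,V)\mapsto E_{\theta,V}$ is a bijection from the
equivalence classes of nonzero covariant representations of $(C,H,\epsilon)$
onto $\Hom_{\A(G)}(C,N)$.
\end{lem}

\begin{proof}
Let $\ev$ be the character of $N$ given by evaluation at the coset $H$. For a
$G$-bimodule $(E,\eta)$ from $C$ to $N$, the fibre $\H=E\otimes_{\ev}\CC$ is
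nonzero and carries a covariant representation $(\theta,V)$ of
$(C,H,\epsilon)$. Let $Q\colon E\to\H$ be the quotient map. Then
$e\mapsto(t\mapsto Q(\eta_t^{-1}(e)))$ is an equivariant bimodule homomorphism
into $E_{\theta,V}$ which preserves inner products. Its range is a closed
$N$-submodule which maps onto $\H$ under every point evaluation, so it is
surjective by a partition of unity argument. In the other direction, evaluation
at the identity of $G$ identifies the fibre of $E_{\theta,V}$ with
$(\theta,V)$.
\end{proof}

For a nonzero unitary representation $V$ of $H$, define the \emph{twisted Green
bimodule}
\[
X_V^\nu(A)=E_V\otimes_NX^\nu(A).
\]
When $V$ is the trivial character this is $X^\nu(A)$. In the usual realization
of $\Ind_H^G(\pi,U)$ on functions on $G$ (see \cite[Chapter~5]{Wil}), $N$ acts
by multiplication, and $e\otimes\xi\mapsto(t\mapsto e(t)\otimes\xi(t))$
identifies $E_V\otimes_N\Ind_H^G(\pi,U)$ with
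$\Ind_H^G(1\otimes\pi,V\otimes U)$. So $X_V^\nu(A)$ implements the process
\eqref{twist}.

\begin{thm}\label{induction}
Let $H$ be a closed subgroup of a locally compact group $G$.
\begin{itemize}
\item[(i)] The assignment $V\mapsto X_V^\nu$ is a bijection from the
equivalence classes of nonzero unitary representations of $H$ onto the natural
transformations from $-\times G$ to $-\times_\nu H$.
\item[(ii)] The natural transformations from $-\times_\mu G$ to
$-\times_\nu H$ are exactly those $X_V^\nu$ for which \eqref{twist} carries
representations of $A\times_\nu H$ to representations of $A\times_\mu G$ for
every $A$. From $-\times_rG$ to $-\times_rH$, every $V$ occurs. From
$-\times_rG$ to $-\times H$, the representation $V$ occurs if and only if it is
weakly contained in the regular representation of $H$.
\item[(iii)] Green's bimodules form the only natural transformation $T$ from
$-\times G$ to $-\times H$ for which $T(N)$ induces the one-dimensional
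representation $(\ev,1)$ of $N\times H$ to the quasi-regular representation of
$N\times G$ on $L^2(G/H)$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{transport}, composing with $X^\nu$ identifies the natural
transformations into $F^\nu$ with those into $-\times_\nu H$. So (i) and the
first assertion of (ii) follow from Theorem~\ref{main} and Lemma~\ref{fibre}
with $C=\CC$. For $A=N$, the process \eqref{twist} sends $(\ev,1)$ to the
representation of $N\times G$ which corresponds to $V$ under the Morita
equivalence $X_H^G(\CC)$ between $N\times G$ and $C^*(H)$. This representation
determines $V$, which proves (iii).

For the rest of (ii), recall that induction preserves weak containment and, by
induction in stages, takes regular representations to regular representations
\cite[Chapter~5]{Wil}. If $(\pi,U)$ is regular, then so is
$(1\otimes\pi,V\otimes U)$, by Fell's absorption principle. This settles the
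case of two reduced crossed products. Next suppose that $V$ is weakly contained
in $\lambda_H$, and let $(\pi,U)$ be arbitrary. Then $(1\otimes\pi,V\otimes U)$
is weakly contained in the regular representation
$(1\otimes\pi,\lambda_H\otimes U)$, as we see by factoring both through
$M(C^*(H)\otimes_{\min}(A\times H))$. So $V$ occurs. Conversely, if $V$ occurs,
then the representation of $N\times G$ corresponding to $V$ factors through
$N\times_rG$. Since $X_H^G(\CC)$ matches $N\times_rG$ with $C_r^*(H)$
\cite[Appendix~B]{Memoir}, $V$ factors through $C_r^*(H)$.
\end{proof}

We finish with the second half of \cite[Theorem~4.1]{EKQR}. Write $N_G(H)$ for
the normalizer of $H$, and $\Hom(H,\mathbb T)$ for the group of continuous
characters of $H$.

\begin{thm}\label{equivalence}
Let $H$ and $K$ be closed subgroups of a locally compact group $G$.
\begin{itemize}
\item[(i)] The functor $(-\otimes_{\max}C)\times G$ is naturally equivalent to
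$-\times H$ if and only if $C$ is equivariantly Morita equivalent to
$C_0(G/H)$.
\item[(ii)] The functors $-\times K$ and $-\times H$ on $\A(G)$ are naturally
equivalent if and only if $K$ and $H$ are conjugate in $G$.
\item[(iii)] There is a natural equivalence from
$(-\otimes C_0(G/H))\times_\mu G$ to $-\times_\nu H$ if and only if Green's
bimodules $X^\nu(A)$ define one. In that case the group
\[
\Hom(H,\mathbb T)\rtimes\bigl(N_G(H)/H\bigr)
\]
acts simply transitively on the set of all such natural equivalences.
\end{itemize}
\end{thm}

\begin{proof}
Since $-\times H$ is naturally equivalent to $F_N$, part (i) follows from
Theorem~\ref{main} and \eqref{compose}. An equivariant
$C_0(G/K)$--$C_0(G/H)$ imprimitivity bimodule has an equivariant Rieffel
homeomorphism between $G/H$ and $G/K$ \cite[Corollary~3.33]{RW}, and such a
homeomorphism exists precisely when $H$ and $K$ are conjugate. So (ii) follows
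from (i).

For (iii), let $\Gamma$ be the automorphism group of $N$ in $\A(G)$. Taking
Rieffel homeomorphisms gives a homomorphism from $\Gamma$ to the group of
equivariant homeomorphisms of $G/H$, which is $N_G(H)/H$. This homomorphism is
split, because these homeomorphisms induce equivariant automorphisms of $N$.
Its kernel consists of the equivariant imprimitivity bimodules on which the
left and right actions of $N$ agree. By Lemma~\ref{fibre}, these are the
bimodules $E_{\ev,V}$ with $V$ one-dimensional, and they are composed by
multiplying characters. Thus $\Gamma\cong\Hom(H,\mathbb T)\rtimes(N_G(H)/H)$.

Now put $F'(A)=(A\otimes N)\times_\mu G$. For $E\in\Gamma$, the bimodule
$E\otimes_NF'(A)$ is $(A\otimes E)\times_\mu G$, and this is an imprimitivity
bimodule over $F'(A)$ because $\times_\mu$ is a functor on $\A(G)$. So by
Theorem~\ref{main}, $\Gamma$ is the group of natural automorphisms of $F'$. It
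therefore acts simply transitively on the natural equivalences from $F'$ to
$-\times_\nu H$, if there are any. By Theorem~\ref{main} again, such an
equivalence has the form $A\mapsto E\otimes_NX^\nu(A)$ with $E\in\Gamma$.
Composing it with the automorphism of $F'$ given by $E^{-1}$ shows that $X^\nu$
is itself a natural equivalence from $F'$ to $-\times_\nu H$.
\end{proof}

\begin{rem}
Theorem~\ref{main} gives uniqueness statements for other imprimitivity theorems
in the same way. Applied to the group $H$ with $C=D=\CC$, it shows that the
natural automorphisms of $-\times_rH$ on $\A(H)$ are the characters of $H$.
Hence the natural equivalence between $(\Ind_H^G-)\times_rG$ and $-\times_rH$
in \cite[Theorem~4.1]{Memoir} is unique up to a character. The theorem has
content even for the trivial group: every natural endomorphism of the identity
functor of $\C$ has the form $A\mapsto\H\otimes A$ for a fixed Hilbert space
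$\H$, and so the only natural automorphism is the identity.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} G. M. Bergman, \emph{An inner automorphism is only an inner
automorphism, but an inner endomorphism can be something strange}, Publ. Mat.
\textbf{56} (2012), 91--126.

\bibitem{BE} A. Buss and S. Echterhoff, \emph{Imprimitivity theorems for weakly
proper actions of locally compact groups}, Ergodic Theory Dynam. Systems
\textbf{35} (2015); arXiv:1305.5100.

\bibitem{BEW} A. Buss, S. Echterhoff and R. Willett, \emph{Exotic crossed
products and the Baum--Connes conjecture}, J. Reine Angew. Math. \textbf{740}
(2018), 111--159.

\bibitem{BEW2} A. Buss, S. Echterhoff and R. Willett, \emph{Exotic crossed
products}, Operator Algebras and Applications, Abel Symp. \textbf{12},
Springer, 2016; arXiv:1510.02556.

\bibitem{DR} J. De Ro, \emph{Equivariant Eilenberg--Watts theorems for locally
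compact quantum groups}, arXiv:2510.06206.

\bibitem{Ech} S. Echterhoff, \emph{On induced covariant systems}, Proc. Amer.
Math. Soc. \textbf{108} (1990), 703--706.

\bibitem{EKQR} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn,
\emph{Naturality and induced representations}, Bull. Austral. Math. Soc.
\textbf{61} (2000), 415--438; arXiv:math/0002039.

\bibitem{Memoir} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn,
\emph{A categorical approach to imprimitivity theorems for $C^*$-dynamical
systems}, Mem. Amer. Math. Soc. \textbf{180} (2006), no.~850.

\bibitem{Gre} P. Green, \emph{The local structure of twisted covariance
algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem{HKRW} A. an Huef, S. Kaliszewski, I. Raeburn and D. P. Williams,
\emph{Naturality of symmetric imprimitivity theorems}, Proc. Amer. Math. Soc.
\textbf{141} (2013); arXiv:1103.4111.

\bibitem{KQ} S. Kaliszewski and J. Quigg, \emph{Mansfield's imprimitivity
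theorem for full crossed products}, Trans. Amer. Math. Soc. \textbf{357}
(2005), 2021--2042.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita Equivalence and
Continuous-Trace $C^*$-Algebras}, Math. Surveys Monogr. \textbf{60}, Amer.
Math. Soc., 1998.

\bibitem{Rie} M. A. Rieffel, \emph{Morita equivalence for $C^*$-algebras and
$W^*$-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem{Sch} P. E. Schupp, \emph{A characterization of inner automorphisms},
Proc. Amer. Math. Soc. \textbf{101} (1987), 226--228.

\bibitem{Wil} D. P. Williams, \emph{Crossed Products of $C^*$-Algebras}, Math.
Surveys Monogr. \textbf{134}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
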